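\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\del}{\partial}
\newcommand{\x}{\times}
\newcommand{\xib}{\overline\xi_0}

\begin{document}

\title{A Short Proof of Lisca's Theorem on Fillings of Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57R17; Secondary 53D35}

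\begin{abstract}
Lisca listed, up to blowup and diffeomorphism, all the symplectic
fillings of a lens space with its standard contact structure. We give a
short proof of his theorem, including the existence and minimality of
the fillings on the list. It rests on two observations about a string of
symplectic spheres that begins with a sphere of square one:
\begin{enumerate}
\item[(a)] Changing the areas of the spheres only multiplies the
symplectic form on the boundary of a toric neighborhood by a positive
function. So the areas play no role in showing that the complement is a
filling.
\item[(b)] The adjunction formula, applied to the sum of the spheres
after the first, shows that the configuration remains a string while it
is blown down to two lines.
\end{enumerate}
The proof uses no Stein structures, no gauge theory and no
classification of tight contact structures.
\end{abstract}

\maketitle

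\section{Introduction}\label{s:intro}

Lens spaces are among the few three--manifolds whose symplectic fillings
are completely known. For the standard contact structure, the
classification was announced by Lisca in~\cite{Li1} and proved
in~\cite{Li2}. It has since become a basic tool in symplectic surgery
and in the study of smoothings of surface singularities. This note gives
a simpler proof of the main theorem of~\cite{Li1}.

Let $\xi=\ker\al$ be a contact structure on a closed three--manifold
$Y$, oriented by $\al\wedge d\al$. As in~\cite{Li1,Li2}, a
\emph{symplectic filling} of $(Y,\xi)$ is a compact, connected
symplectic four--manifold $(W,\om)$ whose oriented boundary is
identified with $Y$ in such a way that $\om|_\xi$ vanishes nowhere. A
\emph{blowup} of $W$ is a connected sum $W\# r\overline{\CP}^2$ with
$r\geq 0$. Throughout, closed manifolds are connected and
diffeomorphisms preserve orientations.

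For coprime integers $p>q\geq 1$, let $G_{p,q}$ be the group of maps
$(z_1,z_2)\mapsto(\zeta z_1,\zeta^q z_2)$ of $\C^2$ with $\zeta^p=1$.
The complex tangencies of $S^3\subset\C^2$ form a contact structure
$\xi_0$, which descends to a contact structure $\xib$ on
$L(p,q)=S^3/G_{p,q}$. Lisca's theorem extends the following results of
Eliashberg and McDuff.

\begin{thm}[\cite{El1,McD}]\label{t:old}
Up to diffeomorphism, each symplectic filling of $(S^3,\xi_0)$ is a
blowup of the ball. Each symplectic filling of $(L(p,1),\xib)$ is a
blowup of the disk bundle of Euler number $-p$ over $S^2$ or, when
$p=4$, possibly of the complement of a neighborhood of a conic in
$\CP^2$.
\end{thm}

\section{Symplectic fillings of $(L(p,q),\xib)$}\label{s:results}

Set $[a_\ell]=a_\ell$ and
$[a_i,\ldots,a_\ell]=a_i-1/[a_{i+1},\ldots,a_\ell]$. A tuple of integers
$\ba=(a_1,\ldots,a_\ell)$ is \emph{admissible} if all the denominators
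$[a_i,\ldots,a_\ell]$, $2\leq i\leq\ell$, are positive. It is a
\emph{zero tuple} if moreover $[\ba]=0$. The entries of a zero tuple are
non--negative. Write
\[
\frac p{p-q}=[b_1,\ldots,b_k],\qquad b_i\geq 2.
\]
The tuple $\bb=(b_1,\ldots,b_k)$ is admissible. Let $\bZ_{p,q}$ be the
set of zero tuples $\n=(n_1,\ldots,n_k)$ with $n_i\leq b_i$ for all
$i$.\footnote{Positivity of the denominators is tacit in~\cite{Li1} and
explicit in~\cite{Li2}. It cannot be dropped. As noted in~\cite{NP},
$[2,1,1,1,1,2]=0$, and this tuple would give a minimal filling of
$L(7,1)$ of Euler characteristic $4$, contrary to Theorem~\ref{t:old}.}

\begin{defi}[\cite{Li1}]\label{d:W}
For $\n\in\bZ_{p,q}$, let $N(\n)\cong S^1\x S^2$ be the result of
surgery on a linear chain of unknots with framings $n_1,\ldots,n_k$. Let
$\mathbf L\subset N(\n)$ consist of $b_i-n_i$ parallel meridians of the
$i$--th unknot, for each $i$, all with framing $-1$. Identify $N(\n)$
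with the boundary of $S^1\x D^3$ and attach $2$--handles along
$\mathbf L$. The resulting four--manifold is $W_{p,q}(\n)$.
\end{defi}

The choice of identification is immaterial, since diffeomorphisms of
$S^1\x S^2$ extend over $S^1\x D^3$~\cite{Gl}. Here is the theorem we
shall prove.

\begin{thm}[Lisca]\label{t:main}
\begin{enumerate}
\item[(a)] For each $\n\in\bZ_{p,q}$, some symplectic form makes
$W_{p,q}(\n)$ a symplectic filling of $(L(p,q),\xib)$. No class in
$H_2(W_{p,q}(\n);\Z)$ has square $-1$. In particular, no smoothly
embedded sphere in $W_{p,q}(\n)$ has square $-1$.
\item[(b)] Every symplectic filling of $(L(p,q),\xib)$ is diffeomorphic
to $W_{p,q}(\n)\# r\overline{\CP}^2$ for some $\n\in\bZ_{p,q}$ and
$r\geq 0$.
\end{enumerate}
\end{thm}

Lisca proves (a) by making $\mathbf L$ Legendrian, computing a homotopy
invariant of the contact structure on the boundary of the resulting
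Stein surface, and invoking the Giroux--Honda classification of tight
contact structures. The fillings were later realized as Milnor fibers by
N\'emethi and Popescu-Pampu~\cite{NP}, and there is also an almost toric
construction~\cite[\S 9.3]{Ev}.

We use only ordinary blowups of a toric surface, with an arbitrary
K\"ahler form. Constructions of strongly concave neighborhoods of a
configuration of spheres impose a condition on the areas, or deform the
symplectic form~\cite{LM}; see~\cite{M+} for the toric case. The
definition of a filling asks for less, and Proposition~\ref{p:stretch}
obtains it for all areas by stretching a plane curve.

For (b), Lisca caps a filling with a string of spheres, applies McDuff's
theorem on spheres of square one, studies the homology classes of the
individual spheres, and blows the string down to two lines. We keep this
outline. The shortest version of the blowdown step known to us, and the
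closest to ours, is due to Bhupal and Ono~\cite[\S 4.1]{BO}. They
contract a maximal family of exceptional curves for a generic almost
complex structure. A bad intersection would produce a singular curve or
a curve of positive genus, which they exclude by a separate blowdown to
$\CP^2$. At later stages they perturb again to lift exceptional curves
to the original manifold.

We borrow their way of finding one exceptional sphere. The
identity~\eqref{e:key} then controls its intersections with the string,
and we need no generic choices, auxiliary curves or liftings. Finally, a
single family of polygons supplies the cap, the zero tuples and the
piece $S^1\x D^3$ of Definition~\ref{d:W}.

The papers~\cite{Li2,BO} also contain results beyond
Theorem~\ref{t:main}, which we do not reprove: they construct Stein
structures, decide which $W_{p,q}(\n)$ are diffeomorphic, and treat
symplectic deformation types.

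\section{Examples}\label{s:examples}

A \emph{string} in a symplectic four--manifold $X$ is a union
$\Ga=C_0\cup\dots\cup C_\ell$ of embedded symplectic spheres in which
consecutive spheres meet once, transversely and positively, and all
other pairs are disjoint. The intersection points are its \emph{nodes}.
Its \emph{exterior} is the complement of an open regular neighborhood.
We call $\Ga$ an \emph{$\ba$--string} if the squares of
$C_0,\ldots,C_\ell$ are
\[
1,\ 1-a_1,\ -a_2,\ \ldots,\ -a_\ell .
\]
In this section we construct the three examples of strings used in the
proof.

\medskip
We first recall the standard toric dictionary; see~\cite[\S\S 2--3]{Sy}
and~\cite{Au}. Let $P\subset\R^2$ be a convex polygon with rational
slopes. The \emph{normal} of an edge is its primitive integral inward
normal. A vertex is \emph{smooth} if the two adjacent normals form a
basis of $\Z^2$. Form $M(P)$ from $P\x\R^2/\Z^2$, with coordinates
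$(x,\theta)$, by collapsing over each edge the circles parallel to its
normal, and over each vertex the whole torus. Write $M(Q)$ for the part
lying over $Q\subset P$, and put $\lambda=\langle x,d\theta\rangle$.

\begin{enumerate}
\item[(T1)] Away from the non--smooth vertices, $M(P)$ is a manifold and
$d\lambda$ extends to a symplectic form on it. Over an edge with smooth
endpoints lies a symplectic sphere $C$ whose area is the lattice length
of the edge. If the edge has normal $v$ and its neighbors have normals
$v',v''$, then $v'+v''=-(C\cdot C)\,v$. Adjacent spheres are
symplectically orthogonal.
\item[(T2)] If all vertices are smooth, then $M(P)$ is a rational
projective surface, determined by the normals, and these spheres are
complex curves. Inserting the normal $v+v'$ between adjacent normals
$v,v'$ blows up the point over their common vertex.
\end{enumerate}

The construction is local. It therefore applies to a thin strip $U$
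along the inner side of a locally convex polygonal path, closed off by a
short edge at each end. If the path crosses itself, we regard $U$ as
immersed. When the vertices are smooth, $M(U)$ is a regular neighborhood
of the string over the path. By (T1), any squares and any positive areas
can be realized in this way. These are local models for all strings:

\begin{enumerate}
\item[(T3)] An isotopy through strings, supported near the nodes, makes
the intersections of a given string symplectically
orthogonal~\cite[Lemma~2.3]{Go}. Two orthogonal strings with the same
squares and areas are matched by a symplectomorphism of
neighborhoods~\cite[Theorem~3.1]{GS}.
\end{enumerate}

The isotopy does not change the diffeomorphism type of $(X,\Ga)$, so we
take strings to be orthogonal whenever it is convenient.

\medskip
Given a tuple $\ba=(a_1,\ldots,a_\ell)$, define
\[
u_0=(1,0),\qquad u_1=(0,1),\qquad u_{i+1}=a_iu_i-u_{i-1},\qquad
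d_i=\det(u_i,u_{\ell+1}).
\]
Then $\det(u_i,u_{i+1})=1$, and $u_{\ell+1}=(-d_1,d_0)$ is primitive.
Also $d_{\ell+1}=0$, $d_\ell=1$ and $d_{i-1}=a_id_i-d_{i+1}$. Downward
induction shows that $\ba$ is admissible exactly when
$d_1,\ldots,d_\ell>0$, and that then $[a_i,\ldots,a_\ell]=d_{i-1}/d_i$.
In particular,
\begin{equation}\label{e:zero}
\ba\text{ is a zero tuple}\iff
u_{\ell+1}=(-1,0)\ \text{ and }\ u_1,\ldots,u_\ell\in\R\x(0,\infty).
\end{equation}

Suppose that $\ba$ is admissible and $[\ba]\geq 0$. The vectors
$u_1,\ldots,u_\ell$ lie in the half--plane $\det(\cdot,u_{\ell+1})>0$
and have positive consecutive determinants. Hence
$u_1,\ldots,u_{\ell+1}$ advance counterclockwise within the second
quadrant. It follows that
\[
-u_0,\quad u_0-u_1,\quad u_1,\ \ldots,\ u_{\ell+1}
\]
are the normals of the successive edges
$I_{-1},I_0,I_1,\ldots,I_{\ell+1}$ of a convex polygon $P(\ba)$, for
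instance one circumscribed about a circle. If $[\ba]>0$, translate it so
that the vertex $I_{\ell+1}\cap I_{-1}$ is the origin. If $[\ba]=0$,
then $I_{\ell+1}$ and $I_{-1}$ are the same edge, and we put the origin
in the interior of that edge.

All vertices other than the origin are smooth. By (T1), the spheres over
the path $I=I_0\cup\dots\cup I_\ell$ form an $\ba$--string $\Ga_\ba$.
For small $\ep>0$, let $\ga_\ep$ be the path $(1-\ep)I$, with each
corner rounded within distance $\ep$ and kept transverse to the rays
from the origin. Let $U_\ep$ be the strip between $I$ and $\ga_\ep$.
Then $M(U_\ep)$ is a regular neighborhood of $\Ga_\ba$ with boundary
$M(\ga_\ep)$.

\medskip
\noindent\textbf{First Example.} Take $\ba=\bb$. The normals at the
origin are $w_1=(q-p,p)$ and $w_2=(-1,0)$. Together with
$(w_1+qw_2)/p=(-1,1)$ they generate $\Z^2$. If we write
$\theta=\phi_1w_1+\phi_2w_2$, the functions
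\[
z_j=\sqrt{\langle x,w_j\rangle/\pi}\;e^{2\pi i\phi_j},\qquad j=1,2,
\]
are therefore defined exactly up to the action of $G_{p,q}$. They
identify $M(P(\bb))\setminus\Ga_\bb$ with a neighborhood of the singular
point of $\C^2/G_{p,q}$, and $\lambda$ with the standard Liouville form
$\frac12\sum|z_j|^2\,d\arg z_j$. The hypersurface $M(\ga_\ep)$ is
star--shaped. Radial projection thus gives
\begin{equation}\label{e:lens}
(M(\ga_\ep),\ker\lambda)\cong(L(p,q),\xib),
\end{equation}
where $M(\ga_\ep)$ is oriented as the boundary of the side away from
$\Ga_\bb$. The symplectic form $d\lambda$ is non--zero on the contact
planes.

\medskip
\noindent\textbf{Second Example.} Take a zero tuple $\n$. Then
$X_\n=M(P(\n))$ is a smooth projective surface. For $\n=(0)$ it is
$\CP^2$, and $\Ga_\n$ is a pair of lines.

The exterior $V$ of $\Ga_\n$ lies over a half--disk, bounded by
$\ga_\ep$ and a segment of the edge with normal $(-1,0)$. Over that
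segment the $\theta_1$--circles collapse, so they rotate the half--disk
into a three--ball. The $\theta_2$--circles never collapse. Hence
$V\cong S^1\x D^3$. In particular $H_2(X_\n,\Ga_\n)\cong H^2(V)=0$, so
the spheres of $\Ga_\n$ generate $H_2(X_\n)$.

\medskip
\noindent\textbf{Third Example.} Blow up $X_\n$ at distinct points, none
lying over a vertex: $m_i$ points on $C_i$ for each $i\geq 1$, and $r$
points off $\Ga_\n$. Give the resulting surface $X$ any K\"ahler form.
The strict transform $\Ga$ of $\Ga_\n$ is an $(\n+\m)$--string, where
$\m=(m_1,\ldots,m_\ell)$. We call $(X,\Ga)$ a \emph{standard pair} with
data $(\n,\m,r)$. These pairs resemble the toric models of~\cite{GHK}.
Descriptions of $W_{p,q}(\n)$ like the following one appear
in~\cite{Li2,NP}.

\begin{lem}\label{l:handles}
If $\n+\m=\bb$, then the exterior of $\Ga$ is diffeomorphic to
$W_{p,q}(\n)\# r\overline{\CP}^2$.
\end{lem}

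\begin{proof}
The points off $\Ga_\n$ account for the connected summands, so assume
$r=0$. A regular neighborhood of $\Ga_\n$ is a linear plumbing, and
$\del V$ is its boundary with the opposite orientation. So $\del V$ is
surgery on a chain of unknots with framings $-1,n_1-1,n_2,\ldots,n_k$. A
normal disk to $C_i$ is bounded by a meridian of the corresponding
unknot, and nearby normal disks give this meridian the framing $0$.
Blowing down the first unknot identifies $\del V$ with $N(\n)$ and
leaves these framed meridians unchanged for $i\geq 1$.

Around each point to be blown up, choose a small ball $B$ with complex
coordinates $(z,w)$ in which $C_i=\{w=0\}$. As the regular neighborhood
of $\Ga_\n$, take the union of these balls and a much thinner
neighborhood which meets each $\del B$ in $\{|w|\leq\delta|z|\}$. Then
$K=\del B\cap\{z=0\}$ is one of the meridians above, and its
$0$--framing is given by the circles $\{z=\text{const}\}$.

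The blowup of $B$ is a disk bundle over $\CP^1=\{[z:w]\}$. The part over
the disk $\{|w|\leq\delta|z|\}$ is a tubular neighborhood of the strict
transform of $C_i\cap B$. The part over the complementary disk is a
$2$--handle attached to $V$ along $K$, framed by the Hopf circles
$\{z/w=\text{const}\}$. In $\del B$ these circles have linking number
$+1$ with $K$, while the circles $\{z=\text{const}\}$ have linking
number $0$. Since $\del V$ and $\del B$ have opposite orientations near
$K$, the framing in $\del V$ is $-1$. So the exterior of $\Ga$ is
$V\cong S^1\x D^3$ with $2$--handles attached along $\mathbf L$.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

\noindent\textbf{Part (a).} The main point is that the areas of a
$\bb$--string do not matter.

\begin{prop}\label{p:stretch}
The exterior of any $\bb$--string $\Ga$ in a closed symplectic
four--manifold $(X,\om)$ is diffeomorphic to a symplectic filling of
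$(L(p,q),\xib)$.
\end{prop}

\begin{proof}
Start with the strip $U_\ep\subset P(\bb)$ of the First Example.
Lengthen or shorten its straight part along each edge $I_i$, in the
direction of $I_i$, until that edge has lattice length $\int_{C_i}\om$.
The pieces at the corners and at the ends are only translated. For small
$\ep$ this is possible, and the new strip $U'$ has the same normals as
before. By (T3), if $\ep$ is small enough we may identify $M(U')$
symplectically with a regular neighborhood of $\Ga$ in $X$.

The inner boundary $\ga'$ of $U'$ differs from $\ga=\ga_\ep$ only in the
lengths of its straight parts. So the two curves have parametrizations
with
\[
\dot\ga'(t)=f(t)\,\dot\ga(t),\qquad f>0,\qquad
f=1\text{ near the endpoints}.
\]
The map $\Phi(\ga(t),\theta)=(\ga'(t),\theta)$ is a diffeomorphism
$M(\ga)\to M(\ga')$. It respects the boundary orientations, because both
strips lie on the same side of their curves. Moreover
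\[
\Phi^*\om=dt\wedge\langle\dot\ga',d\theta\rangle
=f\,dt\wedge\langle\dot\ga,d\theta\rangle=f\,d\lambda|_{M(\ga)}.
\]
Hence $\om$ vanishes nowhere on $\Phi_*(\ker\lambda)$.
By~\eqref{e:lens}, the closure of $X\setminus M(U')$ is a symplectic
filling of $(L(p,q),\xib)$.
\end{proof}

Given $\n\in\bZ_{p,q}$, let $(X,\Ga)$ be a standard pair with data
$(\n,\bb-\n,0)$. The exterior of $\Ga$ is $W_{p,q}(\n)$ by
Lemma~\ref{l:handles}, and it is a filling by
Proposition~\ref{p:stretch}.

A class of square $-1$ in the exterior would give $A\in H_2(X)$ with
$A^2=-1$ and $A\cdot C_i=0$ for all $i$. Write $A=A'+\sum y_j[E_j]$,
where $A'\in H_2(X_\n)$ and the $E_j$ are the exceptional curves of
$X\to X_\n$. Then $A'\cdot C_0=0$. Since $C_0^2=1$ and the rational
surface $X_\n$ has $b_2^+=1$, either $A'=0$ or $(A')^2<0$. The equation
$-1=(A')^2-\sum y_j^2$ now leaves two possibilities, $A=\pm[E_j]$ or
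$A=A'$. The first fails because $E_j\cdot C_i=1$ for some $i$. The
second fails because the spheres of $\Ga_\n$ generate $H_2(X_\n)$, which
forces $A^2=0$. This proves Theorem~\ref{t:main}(a).

\medskip
\noindent\textbf{Part (b).} We begin with the converse of
Proposition~\ref{p:stretch}. The collar in its proof is
Eliashberg's~\cite[Proposition~3.1]{El2}, and is also used
in~\cite{Li2}. It shows in passing that the fillings of Part (a) can be
made strong.

\begin{prop}\label{p:cap}
Every symplectic filling $(W,\om)$ of $(L(p,q),\xib)$ is diffeomorphic
to the exterior of a $\bb$--string in a closed symplectic
four--manifold.
\end{prop}

\begin{proof}
Put $Y=L(p,q)$, and write $(\C^2\setminus 0)/G_{p,q}$ as
$((0,\infty)\x Y,d(t\al))$, with $\al$ the standard contact form.
Complex conjugation preserves the orientation of $Y$ and changes the
sign of $\al$, so we may assume $\al\wedge\om|_Y>0$. Since
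$H^2(Y;\R)=0$, we have $\om|_Y=d\beta$ for some one--form $\beta$.

Choose $g\colon[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ for
large $t$. The form $\Omega=d(t\al+g(t)\beta)$ on $[0,\infty)\x Y$
satisfies
\[
\Omega\wedge\Omega
=2\,dt\wedge(\al+g'\beta)\wedge(t\,d\al+g\,d\beta).
\]
This is positive if $|g'|$ is small enough, because $\al\wedge d\al$ and
$\al\wedge d\beta$ are positive. As $\Omega$ restricts to $\om|_Y$ at
$t=0$, the neighborhood theorem for hypersurfaces lets us glue this
collar symplectically to $W$.

After multiplying the form by a small constant, the end of the enlarged
manifold is symplectomorphic to the complement of an arbitrarily small
neighborhood of the singular point in $\C^2/G_{p,q}$. We may therefore
replace a small neighborhood of the singular point of $M(P(\bb))$ by $W$
with a finite collar. The result is a closed symplectic manifold
containing $\Ga_\bb$, and the exterior of $\Ga_\bb$ is $W$ with a collar
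attached.
\end{proof}

It remains to show that the pair just obtained is standard. We use the
following general facts about a closed symplectic four--manifold
$(X,\om)$. In them $J$ is \emph{any} compatible almost complex
structure.

\begin{enumerate}
\item[(J1)] If $C\subset X$ is an embedded symplectic sphere of square
$1$, then blowing down finitely many disjoint symplectic $(-1)$--spheres
in $X\setminus C$ gives $\CP^2$, with a multiple of its standard
form~\cite{McD}. So $h=[C]$ and the classes $e_1,\ldots,e_s$ of these
spheres form an orthogonal basis of $H_2(X)$, with $c_1(h)=3$ and
$c_1(e_j)=1$.
\item[(J2)] Distinct simple $J$--holomorphic spheres have non--negative
intersection number. If it is $0$ they are disjoint, and if it is $1$
they meet once, transversely. A simple $J$--holomorphic sphere of class
$A$ satisfies $A^2\geq c_1(A)-2$, with equality exactly when it is
embedded~\cite[\S 2.6]{MS}.
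\item[(J3)] The class of an embedded symplectic $(-1)$--sphere is a sum
of classes of simple $J$--holomorphic spheres, with repetitions allowed
(\cite[\S 3]{McD} and Gromov compactness).
\item[(J4)] If $X$ is the standard $\CP^2$, then any two distinct points
lie on a unique $J$--holomorphic sphere in the class of a line. This
\emph{$J$--line} is embedded, and depends smoothly on the points and on
$J$~\cite{Gr}.
\end{enumerate}

Let $\Ga=C_0\cup\dots\cup C_\ell\subset X$ be an orthogonal string with
$\ell\geq 1$ and $C_0^2=1$. Choose a compatible $J$ for which every
$C_i$ is holomorphic: take the standard structure in toric charts at the
nodes, extend it along the spheres, and then extend it over $X$. Apply
(J1) to $C=C_0$.

\begin{lem}\label{l:key}
If $s>0$, there is an embedded $J$--holomorphic $(-1)$--sphere $E$
disjoint from $C_0$ such that one of the following holds:
\begin{enumerate}
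\item[(i)] $E$ is disjoint from $\Ga$;
\item[(ii)] $E$ meets exactly one $C_i$, once and transversely;
\item[(iii)] $E=C_i$ for some $i\geq 2$.
\end{enumerate}
\end{lem}

\begin{proof}
We find $E$ as in~\cite[Lemma~4.1]{BO}. Decompose $e_1$ by (J3). Each
summand pairs non--negatively with $h$, and $e_1\cdot h=0$. So each
summand lies in the negative definite lattice spanned by the $e_j$, and
it is non--zero because it has positive area. Since $c_1(e_1)=1$, one of
the spheres $E$ has $c_1(E)\geq 1$. By (J2),
\[
-1\geq E^2\geq c_1(E)-2\geq -1.
\]
Thus $E$ is embedded and disjoint from $C_0$, and $[E]$ is one of the
$e_j$.

Now let $S=[C_1]+\dots+[C_\ell]$. Each $C_i$ has $c_1(C_i)-C_i^2=2$, and
these $\ell$ spheres meet in $\ell-1$ nodes. Hence
$c_1(S)-S^2=2\ell-2(\ell-1)=2$. Since $S\cdot h=1$, we can write
$S=h-\sum\mu_je_j$ with $\mu_j=S\cdot e_j$, and the last equation
becomes
\begin{equation}\label{e:key}
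\sum_{j=1}^s\mu_j(\mu_j-1)=0.
\end{equation}
So every $\mu_j$ is $0$ or $1$, and therefore $E\cdot S\in\{0,1\}$. If
$E$ is not a sphere of $\Ga$, then (J2) gives (i) or (ii). Otherwise
(iii) holds, since $E\cdot h=0$.
\end{proof}

Before running the induction we recall how smooth pairs are blown up.
Diffeomorphisms of pairs $(X,\Ga)$ are required to preserve the
numbering and the orientations of the spheres. To blow up a point $x$,
we use an oriented chart centered at $x$ in which the branches of $\Ga$
through $x$ are complex coordinate axes, with their complex
orientations.

Up to diffeomorphism, the blowup, together with the strict transform and
the exceptional sphere, depends only on the stratum containing $x$. Here
the strata are $X\setminus\Ga$, the spheres with their nodes removed,
and the individual nodes. Indeed, the strata are connected. Also, after
swapping the coordinates if necessary, two such charts at a point are
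joined by a path of such charts: rescale the transition map to its
linear part, which lies in a connected group. Isotopy extension then
gives the claim.

\begin{thm}\label{t:standard}
Let $\Ga=C_0\cup\dots\cup C_\ell$ be a string in a closed symplectic
four--manifold $X$, with $\ell\geq 1$ and $C_0^2=1$. Then $(X,\Ga)$ is
diffeomorphic to a standard pair.
\end{thm}

\begin{proof}
We argue by induction on $s=b_2(X)-1$, with $J$ as above.

If $s=0$, then $X=\CP^2$ and $[C_1]=h$. Also $\ell=1$, since $C_2$ would
be null--homologous. Join $J$ to the standard complex structure by a
path $J_t$ of compatible structures. Let $x$ be the node, and let
$C_0^t$ be the $J_t$--line through $x$ and a second fixed point of
$C_0$. Choose a path of points $y_t\notin C_0^t$ starting on $C_1$, and
let $C_1^t$ be the $J_t$--line through $x$ and $y_t$. By (J2), $C_0^t$
and $C_1^t$ meet only at $x$, transversely. Isotopy extension carries
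$\Ga$ to two complex lines, so $(X,\Ga)\cong(X_{(0)},\Ga_{(0)})$.

If $s>0$, take $E$ from Lemma~\ref{l:key}. Apply (T3) to the string
formed by $E$ and the other spheres of $\Ga$ that meet it, of which
there are at most two. Near $E$, the toric model is a quadrant with its
corner cut off, and those spheres lie over the sides of the quadrant.
Restoring the corner blows $E$ down symplectically, and turns them
locally into coordinate axes. We obtain a string $\Ga'$ in a closed
symplectic manifold $X'$, with $C_0$ unchanged and $C_1$ not contracted.
Smoothly, $X$ is the blowup of $X'$ at a point $x$.

By induction $(X',\Ga')$ is standard, say with data $(\n',\m',r')$. We
are free to move $x$ within its stratum. In cases (i) and (ii), $\Ga$ is
the strict transform of $\Ga'$. Move $x$ off the exceptional curves of
$X'\to X_{\n'}$ and off the points over the vertices. Then $(X,\Ga)$ is
standard, with $r'$ or $m'_i$ increased by one.

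In case (iii), $\Ga$ is the total transform of $\Ga'$. If $i<\ell$, then
$x$ is the point over the vertex $I_{i-1}\cap I_i$ of $P(\n')$. If
$i=\ell$, then $x$ lies on the last sphere of $\Ga'$ and is not a node,
so we can move it to the point over that same vertex. Blowups at
distinct points commute, so we may blow up $x$ first. By (T2), this
inserts $u_{i-1}+u_i$ between the vectors $u_{i-1}$ and $u_i$ of $\n'$.
The new sequence of vectors is the one associated with
\[
\n=(n'_1,\ldots,n'_{i-1}+1,\,1,\,n'_i+1,\ldots,n'_{\ell-1}),
\]
where the tuple ends at the entry $1$ if $i=\ell$. By~\eqref{e:zero},
$\n$ is a zero tuple. The remaining blowups now exhibit $(X,\Ga)$ as a
standard pair over $X_\n$.
\end{proof}

Finally, let $W$ be a symplectic filling of $(L(p,q),\xib)$. By
Proposition~\ref{p:cap} and Theorem~\ref{t:standard}, $W$ is
diffeomorphic to the exterior of a $\bb$--string in a standard pair,
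with data $(\n,\m,r)$ say. Comparing squares gives $\n+\m=\bb$, so
$\n\in\bZ_{p,q}$. Lemma~\ref{l:handles} now gives
$W\cong W_{p,q}(\n)\# r\overline{\CP}^2$, which proves
Theorem~\ref{t:main}(b). \qed

\end{document}
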